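\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asp}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\mue}{\mu^{\eps,\delta}}
\newcommand{\Xe}{X^{\eps,\delta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trace}{trace}

\begin{document}
\title{Limit Cycles under Rapid Switching and Slow Diffusion:\\
A Proof without Exit Time Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a differential equation perturbed by Markovian switching at rate
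$1/\eps$ and by a possibly degenerate diffusion of intensity $\delta$.
Nguyen, Du, and Yin proved that if the averaged equation has an attracting
limit cycle and the noise does not vanish at its critical points, then the
invariant measures $\mue$ converge weakly to the occupation measure of the
cycle. We give a short proof of their theorem, under the same hypotheses and
in all three regimes of $\delta/\eps$. The balance of probability entering and
leaving a neighborhood of the cycle shows that a small shell around a critical
point has exponentially small mass. An explicit test function then carries this
bound to the ball inside the shell. No exit time estimate and no large
deviation principle is needed.
\end{abstract}

\section{Introduction}\label{sec:int}
Oscillations in biology and engineering are commonly described by differential
equations with a stable limit cycle, although the systems being modeled are
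exposed to noise. A weak noise changes little over a bounded time interval.
Its effect on long-run statistics is harder to determine, because the
deterministic equation has several invariant measures: one on the cycle and one
at each critical point. Holland \cite{CH} proved that a small diffusion selects
the measure on the cycle when the critical points are sources at which the
diffusion is nondegenerate. General theories of this selection were developed by
Freidlin and Wentzell \cite{FW} and Kifer \cite{Ki}. For nondegenerate
diffusions, Huang, Ji, Liu, and Yi \cite{HJLY} used the stationary
Fokker--Planck equation to exclude strongly repelling equilibria, and Ji, Shen,
and Yi \cite{JSY} obtained quantitative concentration estimates.

A second kind of noise arises when the environment jumps between finitely many
regimes; see \cite{YZ}. Nguyen, Du, and Yin \cite{NDY} combined the two in the
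equation
\begin{equation}\label{sde}
d\Xe(t)=f(\Xe(t),\alpha^\eps(t))\,dt
+\sqrt\delta\,\sigma(\Xe(t),\alpha^\eps(t))\,dW(t).
\end{equation}
Here $\alpha^\eps$ is a Markov chain on $\M=\{1,\dots,m_0\}$ with generator
$Q/\eps$, the matrix $Q=(q_{ij})$ is irreducible with stationary distribution
$\nu$, and $W$ is an $m$-dimensional Brownian motion independent of
$\alpha^\eps$. The coefficients are maps $f:\R^d\times\M\to\R^d$ and
$\sigma:\R^d\times\M\to\R^{d\times m}$. For small $\eps$ and $\delta$, the
solution stays close, over bounded intervals, to that of the averaged equation
\begin{equation}\label{ode}
\frac{d}{dt}\bar X(t)=\bar f(\bar X(t)),\qquad
\bar f(x)=\sum_{i\in\M}\nu_if(x,i).
\end{equation}
The main theorem of \cite{NDY}, restated as Theorem \ref{main} below, says that
the invariant measures $\mue$ of \eqref{sde} converge to $\mu^0\otimes\nu$,
where $\mu^0$ is the occupation measure of the limit cycle of \eqref{ode}.

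The difficulty is to show that no mass remains at a critical point $x^*$ of
$\bar f$. The drift is only locally Lipschitz, the repulsion from $x^*$ may be
arbitrarily weak, and the noise may act in just one direction. In \cite{NDY},
the time needed to leave a neighborhood of $x^*$ is estimated by three separate
arguments, which involve conditioning on the chain, a time change, and the large
deviation principle of \cite{HYZ}. The stationary solution is then followed for
an exponentially long time, and the last step is referred to \cite{CH}. Du,
Hening, Nguyen, and Yin \cite{DHNY} later used the same scheme for $C^1$ averaged
drifts with hyperbolic equilibria. They allow saddles, which lie outside the
setting of \cite{NDY} and of this paper.

We replace this analysis by two inequalities for $\mue$ itself. Put
$h=\eps+\delta$, let $N_r$ be the open ball of radius $r$ about $x^*$, and let
$S_r$ be the shell $r\le|x-x^*|\le2r$. We show that for a suitable regime $i^*$,
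small $r$, and small $\eps$,
\begin{equation}\label{plan}
\mue(S_r\times\M)\le C_r\,e^{-k/h},\qquad
\mue(N_r\times\{i^*\})\le e^{cr/h}\,\mue(S_r\times\M),
\end{equation}
where $k,c>0$ \emph{do not depend on} $r$. It then suffices to take $r<k/c$.
Controlling a single regime is enough because every limit of $\mue$ is a product
measure.

The ingredients are classical. That leaving $x^*$ is cheaper than returning to
it is the idea behind \cite{CH,FW,NDY,DHNY}, and \eqref{plan} is a stationary
form of it. The first inequality uses the balance of flux across a cut,
familiar from stationary Markov chains \cite{Ke}. The second uses an exponential
weight and a cutoff, as in Carleman estimates, and in one case a perturbed test
function \cite{Ku}. The argument for the invariance of limit measures goes back
to Khasminskii; see \cite{Ki}. Our contribution is the reduction of the theorem
to \eqref{plan} and the short proofs of these two inequalities.

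Section \ref{sec:2} lists the hypotheses and proves a finite-time averaging
estimate. Section \ref{sec:3} gives the first inequality in \eqref{plan}.
Section \ref{sec:4} gives the second and proves the theorem. Section
\ref{sec:5} contains an example.

\section{Assumptions and Preliminary Results}\label{sec:2}
A prime denotes transposition and $|\cdot|$ the Euclidean norm. We write
$\Xe_{x,i}$ and $\bar X_x$ for the solutions of \eqref{sde} and \eqref{ode}
started from $(x,i)$ and $x$. The parameter $\delta=\delta(\eps)>0$ tends to $0$
with $\eps$, and
\[
h=\eps+\delta.
\]
The phrase ``for small $\eps$'' means for all $\eps$ below a threshold that may
depend on the quantities already fixed. The standing hypotheses are those of
\cite[Assumption 2.1]{NDY}.

\begin{asp}\label{asp1}\leavevmode
\begin{enumerate}[(i)]
\item The maps $f(\cdot,i)$ and $\sigma(\cdot,i)$, $i\in\M$, are locally
Lipschitz.
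\item Some $C^2$ function $\Phi\ge0$ with $\Phi(x)\to\infty$ as $|x|\to\infty$
satisfies $\nabla\Phi(x)'f(x,i)\le a(\Phi(x)+1)$ on $\R^d\times\M$, for a
constant $a>0$.
\item The averaged equation has exactly one limit cycle $\Gamma$.
\item Each compact set contains only finitely many critical points (zeros) of
$\bar f$.
\item If $\K$ is compact and free of critical points, then
$\dist(\bar X_x(t),\Gamma)\to0$ as $t\to\infty$, uniformly in $x\in\K$.
\item For all $\eps$ in some interval $(0,\eps_0)$, equation \eqref{sde} is
uniquely solvable and $(\Xe,\alpha^\eps)$ is a strong Markov process with an
invariant probability measure $\mue$. These measures form a tight family.
\end{enumerate}
\end{asp}

For $A\subset\R^d$ we abbreviate $\mue(A\times\M)$ to $\mue(A)$. If $T_\Gamma$
is the period of $\Gamma$, the occupation measure of the cycle is
\[
\mu^0(A)=\frac1{T_\Gamma}\int_0^{T_\Gamma}\1_{\{\bar X_y(t)\in A\}}\,dt,
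\]
which is the same for every $y\in\Gamma$.

We use three standard facts. First, the generator of $(\Xe,\alpha^\eps)$ is
\[
\LL g(x,i)=\nabla g(x,i)'f(x,i)
+\frac\delta2\trace\big(\sigma\sigma'(x,i)\nabla^2g(x,i)\big)
+\frac1\eps\sum_{j\in\M}q_{ij}\,g(x,j),
\]
and It\^o's formula for the stationary solution gives
\begin{equation}\label{stat}
\int\LL g\,d\mue=0\qquad
\text{whenever } g(\cdot,i)\in C_c^2(\R^d)\text{ for all } i.
\end{equation}
Second, since $Q$ is irreducible, every $\nu_i$ is positive and $Qv=b$ is
solvable whenever $\sum_i\nu_ib(i)=0$. In particular, we can fix functions
$v_j$ on $\M$ with
\begin{equation}\label{poisson}
Qv_j(i)=\1_{\{i=j\}}-\nu_j,\qquad i,j\in\M.
\end{equation}
Third, we recall Bernstein's inequality for martingales; see
\cite[Lemma 2.1]{vdG}. If a real square-integrable martingale $M$ starts at $0$,
has jumps of size at most $b_1$, and has predictable variation
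$\langle M\rangle(T)\le b_2$, then for $\eta>0$,
\begin{equation}\label{bern}
\PP\Big\{\sup_{t\le T}|M(t)|\ge\eta\Big\}
\le2\exp\Big(-\frac{\eta^2}{2(b_1\eta+b_2)}\Big).
\end{equation}

The following estimate is known; compare \cite[Lemma 2.3]{NDY}. We include a
direct proof.

\begin{lm}\label{lm:avg}
Let $\K$ be compact and $T,\gamma>0$. There is a $k>0$ such that, for small
$\eps$,
\[
\sup_{(x,i)\in\K\times\M}
\PP\big\{|\Xe_{x,i}(T)-\bar X_x(T)|\ge\gamma\big\}\le e^{-k/h}.
\]
\end{lm}

\begin{proof}
Write $X=\Xe_{x,i}$, $\bar X=\bar X_x$, $\alpha=\alpha^\eps$, and
$\tau=T\wedge\inf\{t:|X(t)-\bar X(t)|\ge\gamma\}$. Constants $C$ below do not
depend on $x$, $i$, or $\eps$. By (ii), $\bar X$ stays in a fixed ball up to time
$T$, so $X$ stays in a fixed larger ball up to time $\tau$. There the
coefficients are bounded and Lipschitz. Put
\[
A_j(t)=\int_0^t(\1_{\{\alpha(s)=j\}}-\nu_j)\,ds,\qquad
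I(t)=\sqrt\delta\int_0^{t\wedge\tau}\sigma(X(s),\alpha(s))\,dW(s).
\]
For $t\le\tau$,
\[
X(t)-\bar X(t)=\int_0^t\big[f(X(s),\alpha(s))-f(\bar X(s),\alpha(s))\big]ds
+\sum_j\int_0^tf(\bar X(s),j)\,dA_j(s)+I(t).
\]
Since $s\mapsto f(\bar X(s),j)$ is bounded and Lipschitz, integration by parts
bounds the sum by $C\max_j\sup_{s\le T}|A_j(s)|$. By \eqref{poisson} and
Dynkin's formula,
\[
M_j(t)=A_j(t)-\eps v_j(\alpha(t))+\eps v_j(\alpha(0))
\]
is a martingale. Its jumps have size at most $C\eps$ and occur at rate at most
$C/\eps$, so $\langle M_j\rangle(T)\le C\eps$. Gronwall's inequality now gives
\[
|X(\tau)-\bar X(\tau)|\le C_1\Big(\eps+\max_M\sup_{t\le T}|M(t)|\Big),
\]
where $M$ ranges over the $M_j$ and the coordinates of $I$. If
$|X(T)-\bar X(T)|\ge\gamma$, the left side equals $\gamma$. For small $\eps$,
one of these $m_0+d$ martingales must then reach $\gamma/(2C_1)$ in absolute
value. Each of them satisfies \eqref{bern} with $b_1=b_2=Ch$, and the lemma
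follows.
\end{proof}

\section{Probability Estimate away from the Limit Cycle}\label{sec:3}
By a \emph{tube} we mean a set $U=\{x:\dist(x,\Gamma)\le2\gamma\}$, $\gamma>0$,
that contains no critical point. Every sufficiently small $\gamma$ gives a tube,
since $\bar f\ne0$ on $\Gamma$. The point of the next lemma is that the rate $k$
is chosen before the set $\K$.

\begin{lm}\label{lm:flux}
For each tube $U$ there is a $k>0$ with the following property. If $\K$ is
compact, disjoint from $U$, and free of critical points, then there is a
constant $C_\K$ such that $\mue(\K)\le C_\K e^{-k/h}$ for small $\eps$.
\end{lm}

\begin{proof}
By (v), choose $T>0$ with $\dist(\bar X_x(T),\Gamma)<\gamma$ for all $x\in U$.
Lemma \ref{lm:avg} provides a $k>0$ such that, for small $\eps$,
\begin{equation}\label{out}
\PP\{\Xe_{x,i}(T)\notin U\}\le e^{-k/h},\qquad (x,i)\in U\times\M.
\end{equation}
Given $\K$, use (v) again to choose an integer $n\ge1$ with
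$\dist(\bar X_x(nT),\Gamma)<\gamma$ for all $x\in\K$. By Lemma \ref{lm:avg}, for
small $\eps$,
\begin{equation}\label{in}
\PP\{\Xe_{x,i}(nT)\in U\}\ge\tfrac12,\qquad (x,i)\in\K\times\M.
\end{equation}
Start the process from $\mue$, and let $E_j=\{\Xe(jT)\in U\}$. Then
$\PP(E_n)=\PP(E_0)$, so \eqref{in} and \eqref{out} yield
\[
\tfrac12\mue(\K)\le\PP(E_n\setminus E_0)=\PP(E_0\setminus E_n)
\le\sum_{j=0}^{n-1}\PP(E_j\setminus E_{j+1})\le ne^{-k/h}.\qedhere
\]
\end{proof}

\section{Three Cases}\label{sec:4}
The condition at the critical points depends on which noise dominates. As in
\cite{NDY}, we assume one of the following.

\begin{asp}\label{c1}
$\delta/\eps\to l\in(0,\infty)$, and each critical point $x^*$ admits an
$i^*\in\M$ with $f(x^*,i^*)\ne0$ or $\sigma(x^*,i^*)\ne0$.
\end{asp}

\begin{asp}\label{c2}
$\delta/\eps\to l=0$, and each critical point $x^*$ admits an $i^*\in\M$ with
$f(x^*,i^*)\ne0$.
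\end{asp}

\begin{asp}\label{c3}
$\delta/\eps\to\infty$, and each critical point $x^*$ admits an $i^*\in\M$ with
$\sigma(x^*,i^*)\ne0$.
\end{asp}

Recall that $N_r=\{x:|x-x^*|<r\}$ and $S_r=\{x:r\le|x-x^*|\le2r\}$.

\begin{lm}\label{lm:ball}
Let $x^*$ and $i^*$ be as in one of Assumptions {\rm\ref{c1}--\ref{c3}}. There
are $c,r_0>0$ such that, for each $r\in(0,r_0]$ and for small $\eps$,
\[
\mue(N_r\times\{i^*\})\le e^{cr/h}\mue(S_r).
\]
\end{lm}

\begin{proof}
Translate so that $x^*=0$. For $p\in\R^d$ and $w:\M\to\R$, the function
$u(x,i)=e^{p'x/h}w(i)$ satisfies $h\LL u=e^{p'x/h}H$, where
\[
H(x,i)=\Big(p'f(x,i)+\frac\delta{2h}|\sigma(x,i)'p|^2\Big)w(i)
+\frac h\eps\,Qw(i).
\]
We claim that there are $p$ and $r_0>0$ independent of $\eps$, and $w$ bounded
uniformly in $\eps$, such that for small $\eps$,
\begin{equation}\label{pos}
H(x,i)\ge\1_{\{i=i^*\}},\qquad |x|\le2r_0,\ i\in\M.
\end{equation}

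Under Assumption \ref{c1} or \ref{c2}, take $w(i)=\1_{\{i=i^*\}}$. For
$i\ne i^*$ we have $H(x,i)=(h/\eps)q_{ii^*}\ge0$. As $(x,\eps)\to(0,0)$,
\[
H(x,i^*)\to p'f(0,i^*)+\frac{l}{2(1+l)}|\sigma(0,i^*)'p|^2+(1+l)q_{i^*i^*}.
\]
Under either assumption this limit is unbounded above as a function of $p$. Any
$p$ for which it exceeds $1$ gives \eqref{pos}.

Under Assumption \ref{c3}, put $b(i)=p'f(0,i)+\frac12|\sigma(0,i)'p|^2$. Since
$\bar f(0)=0$, its mean is $\bar b=\frac12\sum_i\nu_i|\sigma(0,i)'p|^2$, and we
can choose $p$ with $\bar b>1$. Solve $Qv=\bar b-b$ and take $w=1+(\eps/h)v$.
Here $\eps/h\to0$ and $\delta/h\to1$, so $H(x,i)\to b(i)+Qv(i)=\bar b$ for every
$i$ as $(x,\eps)\to(0,0)$. This again gives \eqref{pos}.

Now fix $r\le r_0$ and a smooth $\chi\ge0$ that equals $1$ for $|x|\le r$ and
$0$ for $|x|\ge2r$. By the product rule,
\[
h\LL(\chi u)=e^{p'x/h}(\chi H+R),\qquad
R=w\Big(h\nabla\chi'f+\delta\,p'\sigma\sigma'\nabla\chi
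+\frac{h\delta}2\trace(\sigma\sigma'\nabla^2\chi)\Big).
\]
The remainder $R$ vanishes off $S_r$ and tends to $0$ uniformly as $\eps\to0$.
Hence, for small $\eps$, \eqref{pos} implies
\[
h\LL(\chi u)\ge e^{-|p|r/h}\,\1_{N_r\times\{i^*\}}
-e^{2|p|r/h}\,\1_{S_r\times\M}
\qquad\text{on }\R^d\times\M.
\]
By \eqref{stat}, the left side has integral zero with respect to $\mue$. This
proves the lemma with $c=3|p|$.
\end{proof}

\begin{thm}[{Nguyen, Du, and Yin \cite[Theorem 4.1]{NDY}}]\label{main}
Under Assumption {\rm\ref{asp1}} and any one of Assumptions
{\rm\ref{c1}--\ref{c3}}, $\mue$ converges weakly to $\mu^0\otimes\nu$. That is,
if $g:\R^d\times\M\to\R$ is bounded and continuous,
$\bar g=\sum_i\nu_ig(\cdot,i)$, and $y\in\Gamma$, then
\[
\lim_{\eps\to0}\sum_{i\in\M}\int_{\R^d}g(x,i)\,\mue(dx,i)
=\frac1{T_\Gamma}\int_0^{T_\Gamma}\bar g(\bar X_y(t))\,dt.
\]
\end{thm}

\begin{proof}
By tightness, it suffices to identify an arbitrary weak limit $\mu$ of $\mue$
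along a sequence $\eps\to0$. Let $\pi$ be the marginal of $\mu$ on $\R^d$.

\emph{Step 1: $\mu=\pi\otimes\nu$, and $\pi$ is invariant for \eqref{ode}.}
For $\varphi\in C_c^2(\R^d)$, the function $\eps\LL(\varphi v_j)$ converges
uniformly to $\varphi(x)(\1_{\{i=j\}}-\nu_j)$, by \eqref{poisson}. So
\eqref{stat} gives $\int\varphi(x)\,\mu(dx,j)=\nu_j\int\varphi\,d\pi$, which is
the first assertion. For bounded Lipschitz $\varphi$ and $t>0$, stationarity,
Lemma \ref{lm:avg}, and tightness give
\[
\int\varphi(x)\,d\mue=\int\E\varphi(\Xe_{x,i}(t))\,d\mue
=\int\varphi(\bar X_x(t))\,d\mue+o(1).
\]
Since $\bar X_x(t)$ is continuous in $x$, we obtain
$\int\varphi\,d\pi=\int\varphi(\bar X_x(t))\,\pi(dx)$.

\emph{Step 2: $\pi(\Gamma)=1$.}
We show that every point off $\Gamma$ has a $\pi$-null neighborhood, using
$\mu(G)\le\liminf\mue(G)$ for open sets $G$. A noncritical point off $\Gamma$
has a compact neighborhood that is free of critical points and misses a thin
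enough tube. Its interior is $\pi$-null by Lemma \ref{lm:flux}.

Now let $x^*$ be a critical point. Fix a tube $U$, and take $k$ from Lemma
\ref{lm:flux} and $c,r_0$ from Lemma \ref{lm:ball}. By (iv), we can choose
$0<r<\min\{r_0,k/c\}$ such that $S_r$ misses $U$ and is free of critical points.
The two lemmas give
\[
\mue(N_r\times\{i^*\})\le C_{S_r}\,e^{-(k-cr)/h}\to0.
\]
Thus $\nu_{i^*}\pi(N_r)=\mu(N_r\times\{i^*\})=0$, and so $\pi(N_r)=0$.

\emph{Step 3: identification.}
By the first two steps,
\[
\int g\,d\mu=\int\bar g\,d\pi
=\int_\Gamma\Big(\frac1{T_\Gamma}\int_0^{T_\Gamma}\bar g(\bar X_x(t))\,dt\Big)
\pi(dx).
\]
The inner average equals $\int\bar g\,d\mu^0$ for every $x\in\Gamma$, which
completes the proof.
\end{proof}

\section{An Example}\label{sec:5}
We illustrate the test function on a planar system with no diffusion and a
nonhyperbolic critical point. Let $\M=\{1,2\}$ and $q_{12}=q_{21}=1$. Let $J$ be
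the rotation by a right angle and $\beta$ a unit vector, and set
\[
f(x,i)=Jx+|x|^2(1-|x|^2)x+(-1)^i\beta,\qquad\sigma=0,\qquad\delta=\eps^2.
\]
In polar coordinates the averaged equation reads $\dot\rho=\rho^3(1-\rho^2)$,
$\dot\theta=1$. Hence (i)--(v) hold with $\Phi(x)=|x|^2$, the cycle $\Gamma$ is
the unit circle, and the origin is the only critical point. Both vector fields
point inward on the circle $|x|=2$, so the Krylov--Bogoliubov argument provides
invariant measures supported in the disk that it bounds. This gives (vi), and
Assumption \ref{c2} holds with $i^*=2$.

In Lemma \ref{lm:ball} one may take $u(x,i)=e^{3\beta'x/h}\1_{\{i=2\}}$, because
then $H(x,1)\ge0$ and $H(x,2)\to3-1=2$ as $(x,\eps)\to(0,0)$. This choice does
not depend on how weakly the origin repels. The strength of the repulsion
affects only the number $n$ in the proof of Lemma \ref{lm:flux}. By Theorem
\ref{main}, the stationary law of $\Xe$ tends to the uniform law on the unit
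circle. If instead $\beta=0$, the point mass at the origin is stationary for
every $\eps$, so the condition at the critical points cannot be dropped.

\end{document}
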